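\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\epsilon}

\title{Any number of M-branes at angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supersymmetric configurations of arbitrarily many planar M-2-branes,
M-5-branes, M-9-branes, M-monopoles and M-waves, at arbitrary angles and
velocities, are classified by their spaces of Killing spinors. There are 40
types, of which 25 can be built from M-5-branes alone. The number of preserved
supersymmetries is 1, 2, 3, 4, 5, 6, 8 or 16. In particular, the fraction 7/32
is impossible.
\end{abstract}

\section{INTRODUCTION}

The D=11 supersymmetry algebra has charges for five elementary
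1/2-supersymmetric objects \cite{Hull}: the M-wave, M-2-brane, M-5-brane,
M-monopole and M-9-brane. We shall call all of them `branes'. Each imposes a
projection on the supersymmetry parameter, and a collection of branes preserves
the supersymmetries that survive every projection. For orthogonal intersections
the analysis is combinatorial \cite{Berg}. Our subject is the general case, in
which neither the number of branes nor their relative position is restricted.

That branes at angles can be supersymmetric was discovered by Berkooz, Douglas
and Leigh \cite{BDL}, and the fraction $\nu=3/16$ was found in \cite{GGPT}.
Townsend \cite{T} treated pairs of M-5-branes preserving 1/4, 3/16 and 1/8
supersymmetry and asked for a complete analysis. For a static pair this was
supplied by Ohta and Townsend \cite{OT}, who found that
\begin{equation}\label{list}
32\,\nu\in\{0,1,2,3,4,5,6,8,16\}\, ,
\end{equation}
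and who thought it unlikely that other intersections would give other
fractions. Pairs in relative motion were classified in \cite{AFSS}.

A single rotation can be conjugated into a maximal torus but several cannot,
so three or more branes need different methods. Calibrated geometry
\cite{HL,GP,GLW,AFS1} gives a criterion for some supersymmetry to survive.
Group theory gives lower bounds on $\nu$, and many families of examples are
known \cite{AFSS,AFS2,PT}. In his survey of this work, Figueroa-O'Farrill
\cite{F} posed as the main open problem the determination of all
`supersymmetric faces' of the Grassmannian of M-5-branes, together with their
fractions, and noted that $\nu=7/32$ was undecided. Duff and Liu \cite{DL} also
called for an explanation of the absence of this fraction. The isotropy groups
of sets of spinors have since been listed up to discrete factors
\cite{CM,GGP}. Those lists do not settle the problem, because the group
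generated by a set of brane involutions can be disconnected or even finite.
Here we solve it, for all five kinds of brane together.

We use real Dirac matrices, with $\Gamma_0$ antisymmetric,
$\Gamma_1,\dots,\Gamma_9,\Gamma_\natural$ symmetric, and
$\Gamma_{01\dots9\natural}=1$. As in \cite{T}, $\natural$ stands for ten. A
brane is specified by its oriented spacelike normal space $N\subset\R^{1,10}$,
of dimension
\[
m=1\ (\text{M-9}),\qquad 4\ (\text{monopole}),\qquad 5\ (\text{M-5}),\qquad
8\ (\text{M-2}),\qquad 9\ (\text{wave}).
\]
Let $\Gamma_N$ be the product of the Dirac matrices of an oriented orthonormal
basis of $N$. It squares to the identity, and the standard constraint of the
brane is
\begin{equation}\label{proj}
\Gamma_N\,\eps=\eps\, .
\end{equation}
For example, $\Gamma_{091234}=\pm\Gamma_{5678\natural}$.

A \emph{configuration} is any non-empty set of branes, finite or infinite. Its
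\emph{Killing space} $K$ is the space of common solutions of (\ref{proj}), and
$32\nu=\dim K$. It is \emph{static} if, in some frame, every $N$ is orthogonal
to $e_0$. A brane is \emph{compatible} with $K$ if (\ref{proj}) holds on all of
$K$. The supersymmetric face of an M-5-brane configuration is the set of all
M-5-branes compatible with its Killing space. Two Killing spaces have the same
\emph{type} if they are related by the connected Lorentz group. We shall prove
the following.

\begin{quote}\sl
There are exactly 40 types of non-zero Killing space. The 25 types of Table~1
can be obtained from M-5-branes alone, and exactly 23 of them from static
M-5-branes. The 15 types of Table~2 cannot be obtained from M-5-branes alone.
In particular, (\ref{list}) holds for every configuration.
\end{quote}

We shall also find all the branes compatible with each type, so that every
supersymmetric configuration is Lorentz equivalent to a subset of one of 40
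explicit sets. Most of the geometries in Table~1 are known as examples
\cite{HL,AFS2,F,DHM}. What is new is the proof that there are no others, the
exact relation between faces and fractions, and the extension to mixtures of
branes.

\begin{table}[t]
\centering
\begin{tabular}{lcl}
\hline
Type & $32\nu$ & Compatible static M-5-branes\\
\hline
$P_1$ & 1 & $SU(5)/SO(5)$\\
$P_2$ & 2 & $S^2\times SU(3)/SO(3)$\\
$P_3$ & 3 & $U(2)/O(2)$\\
$P_4$ & 4 & $S^1$\\
$P_4'$ & 4 & two copies of $S^2$\\
$P_5$ & 5 & three points\\
$(p,q)$, \ $1\le p\le3$, \ $0\le q\le p$ & $p+q$ &
   oriented $(4-p)$-planes in $\R^{8-p-q}$\\
$(4,0)^*$, \ $(4,4)$ & 4, 8 & two points\\
$X_1$, \ $Y_1$ & 2 & $G_2/SO(4)$\\
$X_2$, \ $Y_2$ & 4 & $\C P^2$\\
$Y_4{}^*$ & 8 & one point\\
$Z_1$ & 4 & $SU(3)/SO(3)$\\
$Z_2$ & 8 & $S^2$\\
$Z_4$ & 16 & one point\\
\hline
\end{tabular}
\caption{The 25 types realized by M-5-branes. The two starred types need
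M-5-branes in relative motion. For $(p,0)$ and $Y_n$ the full face is an
$\R^5$ bundle of null rotations over the space shown. For the other types it is
the space shown.}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{lcl}
\hline
Type & $32\nu$ & Kinds of brane that suffice\\
\hline
$P_1^c$, $P_2^c$, $P_4'^{\,c}$ & 2, 4, 8 & M-2, monopole\\
$(8,0)$ & 8 & M-2, M-9\\
$[1]$, $[2]$, $[3]$, $[4]$, $[8]$ & 2, 4, 6, 8, 16 & M-2, monopole\\
$X_4$, $X_8$ & 8, 16 & M-9, monopole\\
$Y_8$ & 16 & wave\\
$\tilde Z_1$, $\tilde Z_2$, $\tilde Z_4$ & 4, 8, 16 & monopole\\
\hline
\end{tabular}
\caption{The other 15 types.}
\end{table}

\section{MOVING BRANES}

We begin by reducing the problem to two static cases. The role of null
rotations in this step was recognized, for M-5-branes, in \cite{AFSS}. Write
$\Gamma_v=v^M\Gamma_M$. Then
\begin{equation}\label{signs}
\Gamma_N\Gamma_v=(-1)^m\,\Gamma_v\Gamma_N\quad(v\perp N),\qquad\quad
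\Gamma_N\Gamma_v=-(-1)^m\,\Gamma_v\Gamma_N\quad(v\in N).
\end{equation}
If $N\perp e_0$ then $\Gamma_N$ is symmetric, so a solution of (\ref{proj})
satisfies
\begin{equation}\label{vanish}
\eps^TM\eps=0\qquad\text{for every matrix $M$ that anticommutes with }\Gamma_N .
\end{equation}

Each spinor defines a Lorentz vector $k(\eps)$ by
$k(\eps)\cdot v=\eps^T\Gamma_0\Gamma_v\eps$. Its time component is $|\eps|^2$.
For a unit spatial vector $n$ the matrix $\Gamma_{0n}=\Gamma_0\Gamma_n$ is a
symmetric involution, so $k(\eps)\cdot n\le|\eps|^2$. Thus for $\eps\ne0$ the
vector $k(\eps)$ is future-directed and causal. It is null and proportional to
$e_0+n$ exactly when $\Gamma_{0n}\eps=\eps$, or equivalently
$(\Gamma_0+\Gamma_n)\eps=0$. In that case we call $\eps$ a null spinor.

By (\ref{signs}), $\Gamma_{0n}$ anticommutes with $\Gamma_N$ when $n\in N$ and
$N\perp e_0$. Applying (\ref{vanish}) in the rest frame of each brane, we find
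that
\begin{equation}\label{tangent}
\Gamma_N\eps=\eps\quad\Longrightarrow\quad k(\eps)\perp N\, .
\end{equation}

Suppose from now on that $K\neq0$, and let $T$ be the span of the vectors
$k(\eps)$ for $\eps\in K$. If $T$ contains a timelike vector then, by
(\ref{tangent}), all compatible branes are static in its rest frame.

Otherwise $T$ is a null line, since the sum of two non-proportional
future-directed causal vectors is timelike. Take it to be spanned by
$k=e_0+e_9$, so that $\Gamma_kK=0$. By (\ref{tangent}), a compatible $N$ has an
orthonormal basis $n_a+\lambda_ak$, where the $n_a$ are orthonormal and
orthogonal to $e_0$ and $e_9$. Let $\bar N$ be the span of the $n_a$. Since
$\Gamma_k$ anticommutes with each $\Gamma_{n_a}$,
\begin{equation}\label{bar}
\Gamma_N=\Gamma_{\bar N}\qquad\text{on }\ker\Gamma_k\, .
\end{equation}
The compatible branes are therefore the compatible static branes and their
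null rotations, labelled by $\lambda\in\R^m$. Moreover $K$ is unchanged if we
replace every $N$ of the configuration by $\bar N$ and add the wave
$\Gamma_{09}\eps=\eps$.

Hence \emph{every Killing space is the Killing space of a static
configuration}, provided that waves are allowed. Consider then a configuration
with every $N\perp e_0$. Suppose that for some $\eps\in K$ the vector $k(\eps)$
has a non-zero spatial part, with direction $n$. Both $e_0$ and $n$ are
orthogonal to every $N$, so $\Gamma_{0n}$ commutes with every $\Gamma_N$. It
therefore preserves $K$ and has an eigenvector in $K$, which is a null spinor.
We conclude that
\begin{quote}\sl
either $k(\eps)$ is proportional to $e_0$ for all $\eps\in K$, or $K$ contains
a null spinor.
\end{quote}
The first case is treated in section 3 and the second in sections 4 and 5.

\section{PURE SPINOR SUPERSYMMETRY}

With $\Gamma_0$ as complex structure, the spinors form a half-spin
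representation of $Spin(10)$. Identify $\R^{10}$ with $\C^5$ using the
coordinates $x^1+ix^5,\dots,x^4+ix^8,\ x^9\pm ix^\natural$. For the appropriate
sign, a spinor is an even form
\[
\eps=\alpha+\omega+\rho\ \in\ \C\oplus\Lambda^2\C^5\oplus\Lambda^4\C^5 ,
\]
on which $SU(5)$ acts in the natural way. We write $f_1,\dots,f_5$ for the
basis of $\C^5$, and $f_{ij}=f_i\wedge f_j$. The expression
\[
z_i(\eps)=\eps^T\Gamma_i\eps+i\,\eps^T\Gamma_{0i}\eps\qquad(i=1,\dots,\natural)
\]
is the equivariant complex quadratic map from spinors to $\C^{10}$. We need
these standard facts about it \cite{Chev,Harvey,Bryant}.
\begin{itemize}
\item The identity $z\cdot z=0$ holds. The non-zero solutions of $z=0$ are the
pure spinors.
\item The unit pure spinors form one $Spin(10)$ orbit. It contains the spinor
$1$, whose stabilizer is $SU(5)$.
\item If $z=0$ then $2\alpha\rho=\omega\wedge\omega$. If $\rho=0$ and $\omega$
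is decomposable then $z=0$.
\end{itemize}

The M-5-brane involution $\sigma=\Gamma_{091234}$ is antilinear, and it acts on
$so(10)$ as the reflection in $\R^5\subset\C^5$. It therefore commutes with
exterior multiplication and contraction by each $f_{ij}$. So it preserves the
line through $1$, and once the phase of $1$ is suitably chosen, $\sigma$ is
complex conjugation of forms.

Suppose now that $k(\eps)$ is proportional to $e_0$ throughout $K$. Then
$z(\eps)$ is real and $z\cdot z=0$, so $z$ vanishes on $K$. By polarization it
vanishes on the complex span of $K$. We rotate the configuration so that
$1\in K$.

Let us first find the branes compatible with the spinor $1$. They are static,
by (\ref{tangent}). For even $m$, the matrix $\Gamma_N$ belongs to $Spin(10)$,
so it is an involution in $SU(5)$. Conversely, an involution in $SU(5)$ is
$\Gamma_N$ for one orientation of its $(-1)$-eigenspace $N$. It is a monopole
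if $\dim_\C N=2$ and an M-2-brane if $\dim_\C N=4$.

For odd $m$, the matrix $g=\Gamma_N\sigma$ belongs to $Spin(10)$ and fixes $1$,
so $g\in SU(5)$. The condition $\Gamma_N^2=1$ says that $g\bar g=1$, that is,
$g=g^T$. A symmetric element of $SU(5)$ can be diagonalized by $SO(5)$, so it
has the form $hh^T$ with $h\in SU(5)$. Thus
\begin{equation}\label{slag}
\Gamma_N=g\sigma=h\sigma h^{-1},
\end{equation}
which is the M-5-brane along $h\R^5$. Every symmetric $g\in SU(5)$ gives such a
brane. There are no compatible waves or M-9-branes.

If $\alpha+\omega+\rho\in K$, we may add any real multiple $t$ of $1$, so
$2(\alpha+t)\rho=\omega\wedge\omega$ for all $t$. Hence $\rho=0$ and
$\omega\wedge\omega=0$, which means that $\omega$ is decomposable. There are
now two possibilities. If the configuration contains an M-5-brane, we use
(\ref{slag}) to rotate it into $\sigma$. Then $K=\R\oplus W$ with
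$W\subset\Lambda^2\R^5$. If it does not, all the $\Gamma_N$ are complex-linear,
and $K=\C\oplus W$ for a complex subspace $W\subset\Lambda^2\C^5$.

In both cases $\omega\wedge\omega'=0$ for all $\omega,\omega'\in W$. The
elements of $W$ therefore represent 2-planes, any two distinct ones of which
meet in a line. Such planes either share a line or lie in a 3-space. After an
$SO(5)$ or $SU(5)$ rotation, respectively, $K$ is the real or complex span of
\begin{equation}\label{P}
P_r:\ \ 1,\ f_{12},\dots,f_{1r}\quad(1\le r\le5),\qquad\text{or}\qquad
P_4':\ \ 1,\ f_{12},\ f_{13},\ f_{23}\, .
\end{equation}
We use these names for the real spans and add a superscript $c$ for the complex
spans. All their non-zero elements are pure, so none is null.

It remains to decide which of these spaces occur. Let $H$ be the subgroup of
$SU(5)$ that fixes the spinors (\ref{P}). An element fixing $f_{12}$ and
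$f_{13}$ preserves both planes. It therefore preserves their intersection, and
hence each of the lines through $f_1,f_2,f_3$. This gives
\begin{equation}\label{H}
\begin{array}{ll}
P_1: & SU(5)\\
P_2: & SU(2)\times SU(3)\\
P_3: & \diag(u,\bar u,\bar u,U),\quad U\in U(2),\ \det U=u\\
P_4: & \diag(u,\bar u,\bar u,\bar u,u^2),\quad |u|=1\\
P_5: & \diag(u,\bar u,\bar u,\bar u,\bar u),\quad u^3=1\\
P_4': & \diag(u,u,u,U),\quad U\in U(2),\ \det U=u=\pm1 .
\end{array}
\end{equation}
Up to finite covers, the first five groups are those attached in \cite{AFS2}
to pointlike intersections of two M-5-branes.

The M-2-branes and monopoles compatible with a real or complex span are the
involutions in $H$. The M-5-branes compatible with a real span are the
$g\sigma$ with $g=g^T\in H$, and these form the spaces shown in Table~1. No
M-5-brane is compatible with a complex span, because its involution is
antilinear.

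A matrix $\diag(g_1,\dots,g_5)\in SU(5)$ multiplies $f_{ij}$ by $g_ig_j$, and
it multiplies the basis 4-form that omits $f_j$ by $\bar g_j$. In each line of
(\ref{H}), no $g_j$ is identically $1$ on the diagonal elements, and $g_ig_j$
is identically $1$ only for the $f_{ij}$ listed in (\ref{P}). Diagonal matrices
are symmetric. So each of the six real spans is the Killing space of the
M-5-branes $g\sigma$ with $g\in H$ diagonal. For $P_4'$, three of them are
enough:
\[
\begin{array}{lcccccccccc}
M5: & 1 & 2 & 3 & 4 & - & - & - & - & 9 & - \\
M5: & 1 & 2 & 3 & - & - & - & - & 8 & - & \natural \\
M5: & - & - & - & - & 5 & 6 & 7 & 8 & 9 & -
\end{array}
\]

For $P_1$, $P_2$ and $P_4'$ the same statements about $g_j$ and $g_ig_j$ hold
when we use only diagonal matrices with entries $\pm1$. Hence $P_1^c$, $P_2^c$
and $P_4'^{\,c}$ are Killing spaces too. For $P_3$, $P_4$ and $P_5$, any
involution in $H$ has $u^2=1$ and so fixes the additional spinor $f_{23}$.
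Hence $P_3^c$, $P_4^c$ and $P_5^c$ are not Killing spaces. The first case thus
yields nine spaces.

\section{$(p,q)$ SUPERSYMMETRY}

Now let the Killing space of a static configuration contain a null spinor
$\eps_0$. After a rotation, $\Gamma_{09}\eps_0=\eps_0$. The group $Spin(9)$ is
transitive on the unit sphere of this 16-dimensional eigenspace \cite{Harvey},
so we can also arrange that $\Gamma_\natural\eps_0=\eps_0$. Put
$\chi=\Gamma_{12345678}$. In our conventions
$\Gamma_{09}=\chi\Gamma_\natural$, so $\chi\eps_0=\eps_0$.

Consider any static brane compatible with $\eps_0$. By (\ref{tangent}),
$N\perp e_9$. For spatial $v$ we have
$\eps_0^T\Gamma_v\eps_0=v^\natural|\eps_0|^2$. Comparing this with
(\ref{signs}) and (\ref{vanish}), we see that $e_\natural\perp N$ for even $m$
and $e_\natural\in N$ for odd $m$. The only possibilities are therefore
\begin{equation}\label{five}
\begin{array}{c|ccccc}
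 & \text{M-9} & \text{monopole} & \text{M-5} & \text{M-2} & \text{wave}\\
\hline
\Gamma_N & \Gamma_\natural & \Gamma_\xi & \Gamma_\xi\Gamma_\natural & \chi &
\chi\Gamma_\natural
\end{array}
\end{equation}
where $\xi$ is an oriented 4-plane in the space $\R^8$ spanned by
$e_1,\dots,e_8$. Note that $\Gamma_\xi\in Spin(8)$.

Split the eigenspace $\Gamma_\natural=1$ into the half-spin representations
$\Delta_s$ and $\Delta_c$ of $Spin(8)$, on which $\chi=1$ and $\chi=-1$
respectively. The matrix $\Gamma_9$ commutes with $Spin(8)$ and anticommutes
with $\Gamma_\natural$. Every spinor can thus be written uniquely as
\[
\eps=a_++c_++\Gamma_9(a_-+c_-),\qquad a_\pm\in\Delta_s,\quad c_\pm\in\Delta_c .
\]
Define subspaces
\[
A_\pm\subset\Delta_s,\qquad C_\pm\subset\Delta_c,\qquad V_\pm\subset\R^8
\]
by requiring that $\Gamma_\xi$ act as $+1$ for every monopole in the
configuration, and as $\pm1$ for every M-5-brane. On $\R^8$ we use the vector
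representation, in which $\Gamma_\xi$ is $-1$ on $\xi$ and $+1$ on $\xi^\perp$.
If there is an M-5-brane then $A_+\perp A_-$. If there is none then $A_+=A_-$.

The monopole and M-5-brane constraints say that $a_\pm\in A_\pm$ and
$c_\pm\in C_\pm$. We denote the space of such spinors by
\begin{equation}\label{four}
(A_+,A_-;\,C_+,C_-)\, .
\end{equation}
By (\ref{five}), $K$ is obtained from (\ref{four}) by replacing some entries
with zero. An M-9-brane removes the second and fourth, an M-2-brane the third
and fourth, and a wave the second and third. The first entry contains $\eps_0$.

Spinors in the first and fourth entries have $\Gamma_{09}=1$, and those in the
second and third have $\Gamma_{09}=-1$. So $T$ is the null line through
$e_0+e_9$ if the second and third entries of $K$ vanish, and otherwise
$e_0\in T$. By section 2, it is enough in either case to find the compatible
static branes.

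We need one consequence of triality: $Spin(8)$ maps onto $SO(\Delta_s)$ with
kernel $\{1,\chi\}$. The $\Gamma_\xi$ are all conjugate and are traceless on
$\Delta_s$, and $\chi\Gamma_\xi=\pm\Gamma_{\xi^\perp}$. It follows that
\emph{every 4-plane $E\subset\Delta_s$ is the $(+1)$-eigenspace of exactly two
of these involutions, $\Gamma_\xi$ and $\chi\Gamma_\xi$, which have opposite
signs on $\Delta_c$}. The map $\xi\mapsto E$ is a connected double cover, so it
identifies the oriented planes $\xi$ with the oriented planes $E$.

For the rest of this section suppose that the last two entries of $K$ vanish:
\[
K=(A,B;\,0,0),\qquad p=\dim A\ge1,\qquad q=\dim B .
\]
If the configuration contains an M-5-brane, an M-9-brane or a wave, then
$B\perp A$, and we call $K$ a space of type $(p,q)$. The labels agree with
those of the self-dual calibrations of Dadok, Harvey and Morgan \cite{DHM}.
Otherwise $B=A$, and we call $K$ a space of type $[p]$. In both cases the
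dimensions determine $K$ up to $Spin(8)$.

If there is no monopole and no M-5-brane then $A=\Delta_s$, and the type is
$(8,0)$ or $[8]$. Otherwise $p,q\le4$. Suppose that $p=4$ or $q=4$. Then $A$ or
$B$ is a whole eigenspace in $\Delta_s$ of each $\Gamma_\xi$ in the
configuration, so all of these have the same two eigenspaces in $\Delta_s$.
Each of $A_\pm$ is an intersection of such eigenspaces, and has dimension $0$
or $4$. Hence
\begin{equation}\label{gap}
\max(p,q)=4\quad\Longrightarrow\quad p,q\in\{0,4\}\, .
\end{equation}
This is the step that excludes seven supersymmetries of the form $4+3$. The
rotation $\Gamma_{9\natural}$ exchanges $A$ and $B$, so we may take $p\ge q$.
Seventeen candidates remain:
\begin{equation}\label{seventeen}
(p,q)\ \text{ with }1\le p\le3,\ 0\le q\le p;\qquad (4,0),\ (4,4),\ (8,0);
\qquad [1],\ [2],\ [3],\ [4],\ [8].
\end{equation}

The compatible branes can be read from (\ref{five}). The M-2-brane is always
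compatible. The M-9-brane and the wave are compatible exactly when $B=0$. A
monopole is compatible when $A+B\subset E$, and an M-5-brane when
\begin{equation}\label{E}
A\subset E\subset B^\perp .
\end{equation}
For type $(p,q)$ with $p\le 4$, this says that $E=A\oplus E'$, where $E'$ is
any $(4-p)$-plane in the $(8-p-q)$-dimensional space $(A+B)^\perp$. These are
the Grassmannians of Table~1. For $p=4$ there are two branes, with the same
$E$.

All seventeen candidates occur. For $q\le p\le3$, take all the M-5-branes
satisfying (\ref{E}). Since $0<4-p<8-p-q$, we have $\bigcap E=A$ and
$\bigcap E^\perp=B$. Also $C_\pm=0$, because $\Gamma_\xi$ and $\chi\Gamma_\xi$
are both present. The two M-5-branes with a given $E$ yield $(4,4)$, and adding
the wave yields $(4,0)$. The M-2-brane yields $[8]$ by itself and $(8,0)$ with
the M-9-brane. For $p\le4$, the M-2-brane together with all monopoles having
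$E\supset A$ yields $[p]$.

\section{DIVISION ALGEBRA SUPERSYMMETRY}

Finally, suppose that the third or fourth entry of $K$ is non-zero. Then there
is no M-2-brane, and the M-9-brane and the wave are not both present. Choose a
sign $\eta$ as follows: $\eta=+$ if the third entry of $K$ is non-zero, and
$\eta=-$ otherwise. Pick unit spinors $a_0\in A_+$ and $c_0\in C_\eta$.

We use the octonionic form of triality \cite{Harvey,Baez}.
\begin{itemize}
\item $Spin(8)$ is transitive on pairs of unit spinors
$(a_0,c_0)\in\Delta_s\times\Delta_c$. Given such a pair, each of
$\R^8,\Delta_s,\Delta_c$ can be identified isometrically with the octonions
$\Oc$ so that $a_0=c_0=1$ and the products
\[
va\in\Delta_c,\qquad c\bar a\in\R^8,\qquad \bar vc\in\Delta_s
\qquad(v\in\R^8,\ a\in\Delta_s,\ c\in\Delta_c)
\]
are $Spin(8)$-equivariant. The stabilizer of the pair is
$G_2=\mathrm{Aut}(\Oc)$, acting in the same way on all three spaces.
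\item $G_2$ is transitive on `basic triples', which are orthonormal imaginary
octonions $i,j,l$ with $l\perp ij$. A subalgebra containing $1$ is generated
by the first $0,1,2$ or $3$ members of a basic triple, and has dimension
$1,2,4$ or $8$. Any unit vector orthogonal to it can serve as the next member.
\end{itemize}

Equivariance implies that, for any signs $\alpha,\beta$,
\begin{equation}\label{grading}
V_\alpha A_\beta\subset C_{\alpha\beta},\qquad
C_\alpha\bar A_\beta\subset V_{\alpha\beta},\qquad
\bar V_\alpha C_\beta\subset A_{\alpha\beta}\, .
\end{equation}
Since $1\in A_+$, the first two inclusions give $V_\alpha=C_\alpha$. In
particular $1\in V_\eta$, and the first and third inclusions then give
$A_\beta=C_{\eta\beta}$. Therefore
\begin{equation}\label{alg}
C_{\eta\beta}=A_\beta,\qquad A_\alpha A_\beta\subset A_{\alpha\beta}\, .
\end{equation}
Thus $\A=A_+$ is a subalgebra of $\Oc$, of dimension $n=1,2,4$ or $8$.

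If there is no M-5-brane then $A_-=\A$. If there is one then $A_-\perp\A$. In
that case either $A_-=0$, or $A_-$ contains a unit octonion $\ell$. Right
multiplication by $\ell$ maps $A_\pm$ isometrically into $A_\mp$, so then
$A_-=\A\ell$.

With an M-9-brane, $\eta=+$ and $K=(\A,0;\A,0)$. With a wave, $\eta=-$ and
$K=(\A,0;0,\A)$. With neither, $K$ is all of (\ref{four}). It is then
$(\A,A_-;\A,A_-)$ if $\eta=+$, and $(\A,0;0,\A)$ if $\eta=-$, because in the
latter case $A_-=C_+=0$. So there are fourteen candidates:
\begin{equation}\label{fourteen}
\begin{array}{lll}
X_n=(\A,0;\,\A,0), & \quad Y_n=(\A,0;\,0,\A), & \quad n=1,2,4,8,\\[3pt]
Z_n=(\A,\A\ell;\,\A,\A\ell), & \quad \tilde Z_n=(\A,\A;\,\A,\A), &
\quad n=1,2,4.
\end{array}
\end{equation}
We omit $\tilde Z_8$, which is the whole spinor space and admits no brane. By
transitivity on basic triples, each candidate is unique up to $Spin(8)$.

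To find the compatible branes, observe that a $\Gamma_\xi$ fixing $a_0$ and
$c_0$ is an automorphism of $\Oc$. Its fixed space $Q=\xi^\perp$ is therefore a
quaternion subalgebra. Conversely, for any quaternion subalgebra $Q$, the map
$\tau_Q$ equal to $+1$ on $Q$ and $-1$ on $Q^\perp$ is an automorphism. It
equals $\Gamma_\xi$ for one orientation of $\xi=Q^\perp$. From (\ref{five}),
the compatible static branes are as follows, where monopoles and M-5-branes are
listed by their $\Gamma_\xi$:
\begin{equation}\label{Q}
\begin{array}{l|lll}
 & \text{monopoles} & \text{M-5-branes} & \text{others}\\ \hline
X_n & \tau_Q,\ \ Q\supset\A & \tau_Q,\ \ Q\supset\A & \text{M-9}\\
Y_n & \tau_Q,\ \ Q\supset\A & \chi\tau_Q,\ \ Q\supset\A & \text{wave}\\
Z_n & \tau_Q,\ \ Q\supset\A+\A\ell\quad & \tau_Q,\ \ \A\subset Q\perp\A\ell\quad
 & \text{none}\\
\tilde Z_n & \tau_Q,\ \ Q\supset\A & \text{none} & \text{none}
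\end{array}
\end{equation}
These sets are familiar \cite{HL}. The subalgebras $Q\supset\A$ form the
associative Grassmannian $G_2/SO(4)$ for $n=1$, the space of complex lines in
$\C^3$ for $n=2$, and a point for $n=4$. Those also orthogonal to $\A\ell$ form
the special Lagrangian Grassmannian $SU(3)/SO(3)$ for $n=1$, the space of
complex lines in $\C^2$ for $n=2$, and a point for $n=4$.

To see that all fourteen candidates occur, we claim that for $n=1,2$
\begin{equation}\label{caps}
\bigcap_{Q\supset\A}Q=\A,\qquad \bigcap_{Q\supset\A}Q^\perp=0,\qquad
\bigcap_{\A\subset Q\perp\A\ell}Q=\A,\qquad
\bigcap_{\A\subset Q\perp\A\ell}Q^\perp=\A\ell\, .
\end{equation}
The subgroup of $G_2$ fixing $\A$ pointwise permutes the first family of $Q$'s.
By transitivity on basic triples it acts irreducibly on $\A^\perp$. The parts
of the first two intersections that lie in $\A^\perp$ are proper invariant
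subspaces, so they vanish. The same argument with $\A+\A\ell$ in place of $\A$
proves the last two equalities. The second family is non-empty, since it
contains the algebra generated by the two members of a basic triple other than
$\ell$. For $n=4$ we have $Q=\A$, and all the equalities hold except the
second.

It follows from (\ref{Q}) and (\ref{caps}) that the compatible M-5-branes alone
yield $X_1$, $X_2$, $Y_1$, $Y_2$, $Z_1$, $Z_2$ and $Z_4$. For $n\le4$ the
monopoles with $Q\supset\A$ yield $\tilde Z_n$. Adding the M-9-brane or the
wave to the single monopole of $\tilde Z_4$ yields $X_4$ or $Y_4$. The
M-9-brane and the wave by themselves yield $X_8$ and $Y_8$.

\section{NO 7/32 SUPERSYMMETRY}

We have shown that every non-zero Killing space is Lorentz equivalent to one of
$9+17+14=40$ spaces, and that each of these occurs. Their dimensions are those
of Tables 1 and 2, which proves (\ref{list}) for all configurations.

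We must still check that the 40 spaces are inequivalent. Those of section 3 are
the ones without null spinors. Among them, the real spans admit an M-5-brane
and the complex spans do not. The dimension then distinguishes all but $P_4$
and $P_4'$, whose faces differ. The other seven families are distinguished by
the kinds of brane that they admit:
\[
\begin{array}{l|ccccccc}
 & (p,q),\ q>0 & (p,0) & [p] & X_n & Y_n & Z_n & \tilde Z_n\\ \hline
\text{M-2} & \text{yes} & \text{yes} & \text{yes} & - & - & - & -\\
\text{M-9} & - & \text{yes} & - & \text{yes} & - & - & -\\
\text{wave} & - & \text{yes} & - & - & \text{yes} & - & -\\
\text{M-5} & \text{yes} & p\le4 & - & n\le4 & n\le4 & \text{yes} & -
\end{array}
\]
Within a family, the only two spaces of equal dimension are $(2,2)$ and
$(3,1)$. Their faces are $S^2\times S^2$ and $S^3$. So there are exactly 40
types.

Now restrict to M-5-branes. We have realized 23 types with static M-5-branes:
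six in section 3, ten in section 4 and seven in section 5. Of the types in
Table~2, $X_4$ admits just one M-5-brane, whose own Killing space is larger,
and the rest admit none. This leaves $(4,0)$ and $Y_4$.

Neither comes from static M-5-branes. For such a configuration,
$\dim A_+=4$ forces all the $\Gamma_\xi$ to agree on $\Delta_s$, so the second
entry of $K$ also has dimension 4. However, each of these two types is the
Killing space of its compatible static M-5-branes together with the wave. As in
\cite{AFSS}, the wave can be traded for a moving M-5-brane. Given an M-5-brane
with normals $n_1,\dots,n_5$, add the one with normals $n_1+k,n_2,\dots,n_5$,
where $k=e_0+e_9$. The difference of the two constraints is
$\Gamma_{n_2}\cdots\Gamma_{n_5}\Gamma_k\eps=0$, which is equivalent to the wave
constraint. Hence exactly 25 types come from M-5-branes, and exactly 23 from
static ones. This completes the proof of the statement in the introduction.

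\section{CONCLUSIONS}

We have classified the Killing spaces of arbitrary collections of elementary
M-branes and found all the branes compatible with each. For M-5-branes, a face
and its Killing space determine one another. There are therefore exactly 25
supersymmetric faces up to Lorentz transformations, which solves the problem
posed in \cite{F}. The fractions found in \cite{OT} for two static M-5-branes
are the only ones possible, whatever the number, kind and velocity of the
branes. Because infinite configurations were allowed, the result also covers
curved probe branes in Minkowski space without worldvolume flux: one applies it
to the set of all their tangent planes.

The classification shows that the exotic fractions are very restrictive. Six
supersymmetries occur only for $(3,3)$ and $[3]$. The face of $(3,3)$ is a
circle, and it must coincide with the circle of M-5-branes swept out by the
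rotation
\[
R=e^{\frac12\vartheta(\Gamma_{15}+\Gamma_{26}+\Gamma_{37}+\Gamma_{48})}
\]
of \cite{GGPT,T}, since these share six Killing spinors. Up to Lorentz
transformations, every 3/16 supersymmetric configuration of M-5-branes is thus
drawn from that one family. Five supersymmetries occur only for $(3,2)$ and
$P_5$. The latter allows three orientations of M-5-brane and no other brane of
any kind, since its group $H$ has order three and contains no involution.

The analysis concerns the algebraic constraints (\ref{proj}). It does not show
that a supergravity solution exists for each configuration. Nor does it cover
branes with worldvolume flux, such as M-2/M-5 bound states, whose projections
are not of the form (\ref{proj}). It would be interesting to know whether flux
can produce the fraction 7/32.

\end{document}
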